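# Minimal strong generators of the Kac–Wang–Yan algebras and of all orthosymplectic free field orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal strong generators of the $\mathrm{OSp}(m|2n)$-invariants of free fields in the standard representation, for all $m,n$ and every pole order. This proves Linshaw's conjecture that the Kac–Wang–Yan algebra $\mathcal V_{-n+1/2}$ is of type $\mathcal W(2,4,\dots,4n^2+8n+2)$. It also proves his conjecture that the Heisenberg orbifold $\mathcal H(m)^{\mathrm O(m)}$ is of type $\mathcal W(2,4,\dots,m^2+3m)$. We classify the quotients of the Kac–Wang–Yan vacuum module and show that no non-simple nonzero quotient is strongly finitely generated. The main tool is a log-determinant formula for the quantum corrections of all classical relations.

## 1. Introduction

### Known results

Let $\mathcal M_c^+$ be the vacuum module of central charge $c$ over the Lie algebra $\hat{\mathcal D}^+$ of Kac, Wang and Yan [KWY]. It is a vertex algebra freely generated by fields $W^1,W^3,\dots$ of weights $2,4,\dots$. It is reducible exactly when $c\in\frac12\mathbb Z$, and its simple quotient is denoted $\mathcal V_c$.

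Linshaw [L1] proved that $\mathcal V_{n/2}$ is of type $\mathcal W(2,4,\dots,2n)$ and that $\mathcal V_{-n}$ is of type $\mathcal W(2,4,\dots,2n^2+4n)$. For the remaining family $\mathcal V_{-n+1/2}$ he conjectured the type $\mathcal W(2,4,\dots,4n^2+8n+2)$, and verified the case $n=1$ by computer.

For the rank $m$ Heisenberg algebra, he conjectured that $\mathcal H(m)^{\mathrm O(m)}$ is of type $\mathcal W(2,4,\dots,m^2+3m)$ [L2]. This is known for $m=1$ [DN] and for $m\le6$ [L2, L3]. Strong finite generation is known for all $m$ [L3].

Creutzig and Linshaw treated symplectic fermions [CL1], and purely even or purely odd free fields with higher order poles [CL2]. The corresponding $\mathrm{OSp}(1|2n)$-orbifolds occur as limits of cosets in [CL3]. There they yield an infinite generating set and a lower bound for the length of a finite one [CL3, Lemma 5.8]. Riesen [R] recently proved a general finite generation theorem for orbifolds by *finite* groups. To my knowledge, both of Linshaw's conjectures have remained open.

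### Results

Fix integers $k\ge1$ and $m,n\ge0$, and put $\epsilon=(-1)^k$. Let $U$ be a complex superspace of dimension $(m|2n)$ if $k$ is even, and $(2n|m)$ if $k$ is odd. Give it a nondegenerate even bilinear form with $(u,v)=\epsilon(-1)^{|u||v|}(v,u)$. Let $\mathcal A$ be the vertex superalgebra freely generated by $U$, in weight $k/2$, with
$$u(z)v(w)\sim (k-1)!\,(u,v)\,(z-w)^{-k}.$$
Choose homogeneous bases with $(u^i,u_j)=\delta_{ij}$, and set
$$\omega_{ab}=\sum_i :\partial^au_i\,\partial^bu^i:\ =\ \epsilon\,\omega_{ba}\qquad(a,b\ge0).$$
This element has weight $a+b+k$. Let $V_k(m,n)$ be the vertex algebra generated by the $\omega_{ab}$.

The first fundamental theorem for $\mathrm{OSp}$ [S, DLZ] says that these quadratics generate all invariants, so $V_k(m,n)=\mathcal A^{\mathrm{OSp}(m|2n)}$. For $k=1$, $\mathcal A$ is the tensor product $\mathcal S(n)\otimes\mathcal F(m)$ of a $\beta\gamma$-system and free fermions. Also $V_2(m,0)=\mathcal H(m)^{\mathrm O(m)}$.

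Define the even integer
$$d_k(m,n)=\begin{cases}(m+1)(n+1)(m+k),&k\text{ even},\\ (m+1)(n+1)(2n+k+1),&k\text{ odd}.\end{cases}$$

**Theorem A.**

1. If $m\le1$ or $n=0$, then the fields $\omega_{0,d-k}$ with $d$ even and $k\le d<d_k(m,n)$ form a minimal strong generating set of $V_k(m,n)$.
2. If $m\ge2$ and $n\ge1$, then the fields $\omega_{0,d-k}$ for *all* even $d\ge k$ form a minimal strong generating set, and $V_k(m,n)$ is not strongly finitely generated.

**Theorem B.**

1. The nonzero quotients of $V_k(m,n)$ are the algebras $V_k(m-2j,n-j)$ with $0\le j\le\min(m/2,n)$. Hence $V_k(m,n)$ is strongly finitely generated if and only if it is simple.
2. For $c\in\frac12\mathbb Z$, the quotients of $\mathcal M_c^+$ by nonzero proper ideals are the algebras $V_1(m,n)$ with $m-2n=2c$. Among them only $\mathcal V_c$ is strongly finitely generated.

**Corollary.** For all $m,n\ge1$:

* $\mathcal V_{-n+1/2}=V_1(1,n)$ is of type $\mathcal W(2,4,\dots,4n^2+8n+2)$.
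* $\mathcal H(m)^{\mathrm O(m)}$ is of type $\mathcal W(2,4,\dots,m^2+3m)$.

The main theorem of [L1] is the case $k=1$, $mn=0$ of Theorem A. The new cases of Theorem A are:

* the family $m=1$, $n\geq1$, for every $k$, apart from $k=n=1$;
* the family $n=0$ with $k$ even, in arbitrary rank;
* all of part 2.

I claim no novelty for the families with $m=0$, or with $n=0$ and $k$ odd, which are included for completeness. The chain of ideals in Theorem B parallels known results on scalar highest weight modules [FK] and on tensor ideals in Deligne's categories [C]. The new point is that minimal generators are obtained for every quotient.

The strategy of passing to classical invariant theory and studying the "remainder" of a relation is Linshaw's. His remainders are computed recursively. We show that all of them are Taylor coefficients of $\log\det(1+AB)$, where $B$ is a signed Hilbert matrix. Their nonvanishing then follows from positivity, and their vanishing follows from the character theory of symmetric groups.

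## 2. Wick calculus and classical invariants

Let $E$ have basis $e_0,e_1,\dots$. Identify $\mathcal A$ with the Fock space $\mathrm{Sym}(U\otimes E)$, taken in the super sense, with $\partial^au=u\otimes e_a$. Juxtaposition denotes the supercommutative product of this space.

Let $Q\subset E\otimes E$ be spanned by the elements $q_{ab}=e_a\otimes e_b+\epsilon\,e_b\otimes e_a$, of weight $a+b+k$. Its elements are
$$f_A=\sum_{a,b}A_{ab}\,e_a\otimes e_b,$$
where $A$ is a finitely supported matrix with $A^t=\epsilon A$.

Put $M=\mathrm{Sym}(Q)$, and let $\pi:M\to\mathcal A$ be the ring homomorphism with $\pi(q_{ab})=\omega_{ab}$. Every $T\in\operatorname{End}E$ acts by derivations on $M$ and $\mathcal A$, compatibly with $\pi$. The translation operator $\partial$ comes from $e_a\mapsto e_{a+1}$. We write $M[d]$ for a weight space and $M_+$ for the part of positive weight.

### The modes

Let $\iota_{u,j}$ be the superderivation of $\mathcal A$ with $\iota_{u,j}(\partial^av)=\delta_{aj}(u,v)$. Then
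$$Y(\partial^au,z)=\sum_{j\ge0}\frac{z^j}{j!}\,\partial^{a+j}u+(-1)^a\sum_{j\ge0}(a+j+k-1)!\,z^{-a-j-k}\iota_{u,j}.\tag{1}$$
Write $Y(u,z)=\sum_pu[p]z^p$ and $X_{pr}=\sum_i:u_i[p]\,u^i[r]:$. Then
$$Y(\omega_{ab},z)=\sum_{p,r}(\partial_z^az^p)(\partial_z^bz^r)X_{pr}.\tag{2}$$
We have $u[p]=0$ for $-k<p<0$. Up to nonzero constants independent of $m,n$, the remaining $X_{pr}$ are:

* the multiplications by $\omega_{ab}$;
* the derivations given by the matrix units of $\operatorname{End}E$;
* the operators $\sum_i\iota_{u_i,a}\iota_{u^i,b}$.

All three kinds lift to $M$. For the third, note that $\iota_{u,a}\pi(f_A)=\sum_cA_{ac}\partial^cu$ and $\sum_i(u_i,u^i)=m-2n$. The lift is therefore
$$L^\kappa_{ab}(f_A^r)=r\kappa A_{ba}f_A^{r-1}+r(r-1)f_A^{r-2}\sum_{c,d}A_{ac}A_{bd}\,q_{cd},\qquad\kappa=m-2n.\tag{3}$$
Here and below, a linear map on $\mathrm{Sym}^rQ$ is specified by its values on $r$-th powers, using polarization.

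Now take the constant term of $Y(\omega_{ab},z)$, using (1). Terms with two annihilation operators do not contribute. For $x\in M$ we obtain
$$(\omega_{ab})_{(-1)}\pi(x)=\pi(q_{ab}x+T_{ab}x),\tag{4}$$
where $T_{ab}\in\operatorname{End}E$ is given by
$$T_{ab}e_j=\Big(\frac{(-1)^b}{b+j+k}+\epsilon\,\frac{(-1)^a}{a+j+k}\Big)e_{j+a+b+k}.$$

Thus $\pi(M)$ is stable under the modes of all $\omega_{ab}$. By (4) and induction on degree, it is spanned by their iterated normally ordered products. So $V_k(m,n)=\pi(M)$, and the $\omega_{ab}$ generate it strongly.

### The relations

Let $\mathfrak{gl}_\infty$ be the span of the matrix units, and let $S_\lambda$ denote a Schur functor. We use two classical facts.

**(F1)** [H] There is a multiplicity-free decomposition $M=\bigoplus_\nu M_\nu$ over all partitions $\nu$, with $M_\nu\cong S_{\lambda(\nu)}E$. Here $\lambda(\nu)=2\nu$ for even $k$, and $\lambda(\nu)$ is the transpose $(2\nu)'$ for odd $k$. Let $D_N$ be the determinant of $(q_{ab})_{0\le a,b<N}$, and for odd $k$ and even $N$ let $\mathrm{Pf}_N$ be its Pfaffian. The highest weight vector of $M_\nu$ is $\prod_jD_{\nu'_j}$ for even $k$, and $\prod_i\mathrm{Pf}_{2\nu_i}$ for odd $k$.

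**(F2)** [A, AD] The ideal of the ring $M$ generated by $M_\mu$ is $\bigoplus_{\nu\supseteq\mu}M_\nu$.

The next lemma is a form of the second fundamental theorem (see [S]). We include a proof.

**Lemma 1.** The kernel of $\pi$ is $I(m,n):=\bigoplus_{\nu_{m+1}\ge n+1}M_\nu$.

*Proof.* Write $\dim U=(p|q)$ and $\lambda=\lambda(\nu)$. By Pieri's rule, $\mathrm{Sym}(E)^{\otimes p}\otimes\Lambda(E)^{\otimes q}$ contains $S_\lambda E$ only if $\lambda_{p+1}\le q$. For either parity of $k$, this condition is $\nu_{m+1}\le n$. So $I(m,n)\subset\ker\pi$.

Conversely, let $\lambda_{p+1}\le q$. We show that $\pi(M_\nu)\ne0$. Set the even variables $\partial^au$ with $a\ge p$, and the odd ones with $a<p$, equal to zero. Give the remaining even variables generic numerical values. Then $(\omega_{ab})$ becomes block diagonal. One block is an invertible numerical $p\times p$ matrix, and the other is the analogous matrix for the odd part $U_{\bar 1}$. By the form of the highest weight vectors, we are reduced to $p=0$ and the partition $(\lambda_{p+1},\lambda_{p+2},\dots)$.

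In that case, regarding $U_{\bar1}$ as an ordinary vector space,
$$\Lambda(U_{\bar1}\otimes E)=\bigoplus_\lambda S_{\lambda'}U_{\bar1}\otimes S_\lambda E.$$
Our $\lambda'$ has at most $q$ rows. It has even columns in the symplectic case and even rows in the orthogonal case. Hence $S_{\lambda'}U_{\bar1}$ contains a nonzero invariant of the corresponding classical group [H]. By Weyl's first fundamental theorem for tensors, all invariants lie in $\pi(M)$. So $\pi(M_\nu)\neq0$. ∎

The least weight occurring in $S_\lambda E$ is $\sum_i\lambda_i(i-1+k/2)$. It follows that the least weight in $I(m,n)$ is $d_k(m,n)$, attained by
$$\Delta=\begin{cases}D_{m+1}^{\,n+1},&k\text{ even},\\ \mathrm{Pf}_{2n+2}^{\,m+1},&k\text{ odd}.\end{cases}\tag{5}$$

### Strong generators

Let $V=\mathbb C\mathbf 1\oplus V_+$ be a vertex algebra graded by nonnegative integers. Put
$$C_1(V)=\partial V+\operatorname{span}\{a_{(-1)}b: a,b\in V_+\}.$$
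The following criterion is due to Li [Li]. We recall the proof because our algebras need not have a conformal vector.

**Lemma 2.** A homogeneous set $\Sigma\subset V_+$ strongly generates $V$ if and only if it spans $V_+/C_1(V)$. In that case $C_1(V)$ equals
$$C_\Sigma:=\partial V+\sum_{s\in\Sigma,\ j\ge1}s_{(-j)}V_+ .$$

*Proof.* Clearly $C_\Sigma\subset C_1(V)$. Let $a$ be a nonempty normally ordered word in the elements of $\Sigma$ and their derivatives. We claim that $a_{(-j)}b\in C_\Sigma$ for all $b\in V_+$ and $j\ge1$.

This is clear for words of length one. For $a=x_{(-1)}a'$ we have
$$a_{(-j)}b=\sum_{i\ge0}\big(x_{(-1-i)}\,a'_{(i-j)}b+a'_{(-j-1-i)}\,x_{(i)}b\big).$$
If the inner vector of a term has positive weight, the term lies in $C_\Sigma$ by definition or by induction on length. If the inner vector has weight zero, the outer mode has index at most $-2$, so the term lies in $\partial V$. This proves the claim.

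If $\Sigma$ strongly generates, the claim gives $C_1(V)=C_\Sigma$, and $\Sigma$ obviously spans the quotient. Conversely, suppose that $\Sigma$ spans the quotient and that words span $V$ in weights below $d$. The claim gives $C_1(V)[d]=C_\Sigma[d]$, and this space is spanned by words. Hence so is $V[d]$. ∎

## 3. The remainder functional

Define a bilinear form $B$ on $E$ by
$$B_{ab}=B(e_a,e_b)=\frac{(-1)^a}{a+b+k}.$$
Define a linear functional $\ell:M\to\mathbb C$ by $\ell(1)=0$ and
$$\ell(f_A^r)=(-1)^{r-1}(r-1)!\,\operatorname{tr}\big((AB)^r\big)\qquad(r\ge1).\tag{6}$$
Equivalently, as formal series in $A$,
$$\ell(e^{f_A})=\log\det(1+AB).$$
Since (6) is a polynomial identity, it remains valid when $A$ has entries in any commutative $\mathbb C$-algebra.

Let $R\in\operatorname{End}E$ be given by $Re_j=(j+1+k/2)e_{j+2}$. It raises weight by $2$ and preserves $I(m,n)$.

**Proposition 3.**

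(a) $\ell(\partial x)=0$ for all $x\in M$.

(b) $\ell(q_{ab}x+T_{ab}x)=0$ for all $x\in M_+$.

(c) $\ell(Rx)=d\,\ell(x)$ for all $x\in M[d]$.

*Proof.* An endomorphism $T$ sends $f_A$ to $f_{TA+AT^t}$. By cyclicity of the trace,
$$\ell(Tf_A^r)=(-1)^{r-1}r!\,\operatorname{tr}\big(AB_T(AB)^{r-1}\big),\qquad B_T:=BT+T^tB.\tag{7}$$
If $Te_j=\tau_je_{j+w}$, then
$$(B_T)_{ij}=(-1)^i\,\frac{\tau_j+(-1)^w\tau_i}{i+j+w+k}.$$

For $T=\partial$ this is zero, which proves (a). For $T=R$ it equals $(-1)^i$. The weight operator $e_j\mapsto(j+k/2)e_j$ also gives $(-1)^i$, which proves (c).

For $T=T_{ab}$, the numerator $\tau_j+(-1)^w\tau_i$ equals
$$(-1)^b\Big(\frac1{i+a+k}+\frac1{b+j+k}\Big)+\epsilon(-1)^a\Big(\frac1{i+b+k}+\frac1{a+j+k}\Big).$$
In each bracket the two denominators add up to $i+j+w+k$. Therefore
$$(B_T)_{ij}=B_{ia}B_{bj}+\epsilon B_{ib}B_{aj}.$$
That is, $B_T=BA_0B$, where $q_{ab}=f_{A_0}$. For $r\ge1$, (7) now gives
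$$\ell(T_{ab}f_A^r)=(-1)^{r-1}r!\,\operatorname{tr}\big(A_0B(AB)^r\big).$$
Polarizing (6) shows that $\ell(q_{ab}f_A^r)$ is the negative of this. This proves (b). ∎

**Proposition 4.** Let $V=V_k(m,n)$. The space $(V_+/C_1(V))[d]$ is zero unless $d$ is even and $d\ge k$. For such $d$ it is spanned by $\omega_{0,d-k}$, and it is nonzero if and only if $\ell$ vanishes on $I(m,n)[d]$.

*Proof.* Put $\mathcal C=\partial M+\sum_{a,b}(q_{ab}+T_{ab})M_+$. The span of the $\omega_{ab}$ is stable under $\partial$. So Lemma 2 and (4) give $C_1(V)=\pi(\mathcal C)$, and
$$V_+/C_1(V)=M_+/(\mathcal C+I(m,n)).$$

The congruence $q_{ab}x\equiv-T_{ab}x$ lowers polynomial degree, so $Q$ spans $M_+/\mathcal C$. From $q_{a+1,b}+q_{a,b+1}\equiv0$ we get $q_{ab}\equiv(-1)^aq_{0,a+b}$. In particular $q_{0j}=\epsilon q_{j0}\equiv(-1)^{j+k}q_{0j}$. Hence $(M_+/\mathcal C)[d]$ vanishes unless $d\ge k$ is even, and it is then spanned by $q_{0,d-k}$.

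For such $d$ we have $\ell(q_{0,d-k})=2\epsilon/d\ne0$, while $\ell(\mathcal C)=0$ by Proposition 3. So $\mathcal C[d]$ is exactly the kernel of $\ell$ on $M[d]$. The assertion follows. ∎

## 4. Vanishing

**Proposition 5.** If $\nu_3\ge2$, then $\ell(M_\nu)=0$.

*Proof.* Let $r=|\nu|$. Embed
$$\mathrm{Sym}^rQ\subset(E\otimes E)^{\otimes r}=E^{\otimes r}\otimes E^{\otimes r}$$
by collecting the first factors and the second factors. Let $Z\in\mathbb C[\mathfrak S_r]$ be the sum of all $r$-cycles. Expanding the trace in (6) shows that $\ell$ is a constant multiple of the restriction of
$$\phi(x\otimes y)=B^{\otimes r}(y,Zx).$$

The element $Z$ is central. An irreducible character of $\mathfrak S_r$ vanishes on $r$-cycles unless its partition is a hook. Thus $Z=PZP$, where $P$ is the sum of the central idempotents of the hooks. The form $B^{\otimes r}$ is $\mathfrak S_r$-invariant, and $P$ is fixed by $\sigma\mapsto\sigma^{-1}$. Hence $\phi=\phi\circ(P\otimes P)$.

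The map $P\otimes P$ is $\mathfrak{gl}_\infty$-equivariant. Its image is a sum of tensor products of two hook modules. Each of these is a summand of some
$$\mathrm{Sym}^aE\otimes \mathrm{Sym}^bE\otimes\Lambda^cE\otimes\Lambda^dE.$$
By Pieri's rule, every constituent $S_\lambda E$ has $\lambda_3\le2$. But if $\nu_3\ge2$, both $2\nu$ and $(2\nu)'$ contain the box $(3,3)$. So $P\otimes P$ kills $M_\nu$. ∎

## 5. Nonvanishing

### Determinants

In this subsection $B$ denotes its leading $N\times N$ block. Write $B=S+K$ with $S$ symmetric and $K$ skew, and put
$$p(t)=\det(S+tK).$$
Transposition shows that $p$ is even.

**Proposition 6.** We have
$$\ell(D_N)=\begin{cases}2(N-1)!\,\big(p(1)+p'(1)\big),&k\text{ even},\\[2pt] 2(N-2)!\,\big((N-1)p(1)-p'(1)\big),&k\text{ odd and }N\text{ even}.\end{cases}$$

*Proof.* **Step 1: reduction to a $2\times2$ determinant.** Let $\eta,\xi$ be columns of $N$ Grassmann variables each. Let $\int$ denote extraction of the top coefficient, normalized by $\int e^{\eta^tX\xi}=\det X$. Put
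$$\Psi=(\eta\ \ \xi),\qquad\Omega=\begin{pmatrix}0&1\\-\epsilon&0\end{pmatrix},\qquad A=\Psi\Omega\Psi^t .$$
Then $A_{ab}=\eta_a\xi_b+\epsilon\eta_b\xi_a$ and $f_A=\sum\eta_a\xi_bq_{ab}$. Hence
$$\ell(D_N)=\int\log\det(1+AB).$$

Set $s=\eta^tS\xi$, $z=\eta^tK\xi$, $\alpha=\eta^tK\eta$, $\beta=\xi^tK\xi$ and $\rho=z^2-\alpha\beta$. Then
$$G:=\Psi^tB\Psi=\begin{pmatrix}\alpha&z+s\\z-s&\beta\end{pmatrix}.$$
Moving one odd factor around the trace gives $\operatorname{tr}((AB)^r)=-\operatorname{tr}((\Omega G)^r)$. Therefore $\ell(D_N)=\int F(s,z,\rho)$, where
$$F=-\log\det(1+\Omega G)=\begin{cases}-\log\big((1-s)^2-\rho\big),&k\text{ even},\\-\log\big(1+2z+\rho-s^2\big),&k\text{ odd}.\end{cases}$$

**Step 2: elimination of $\rho$.** The group $\mathrm{SL}_2$ acts by $\Psi\mapsto\Psi g$, preserving $\int$ and $s$. It acts on $(\alpha,z,\beta)$ as on binary quadratic forms, that is, through the group $\mathrm{SO}_3$ of the form $\rho$.

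So for each $a$, the map $\varphi\mapsto\int s^a\varphi(\alpha,z,\beta)$ is an $\mathrm{SO}_3$-invariant functional on polynomials in three variables. In each degree, such a functional is a multiple of the mean over the unit sphere, in coordinates where $\rho=z^2+y_2^2+y_3^2$. The mean of $z^{2i}$ is $1/(2i+1)$, and odd powers have mean zero. Thus
$$\int s^az^{2i}\rho^j=\frac{2i+2j+1}{2i+1}\int s^az^{2i+2j},\qquad\int s^az^{2i+1}\rho^j=0.$$
Equivalently, $\int F=\int F^\sharp$, where $F^\sharp$ is the formal series
$$F^\sharp(s,z)=\frac{\partial}{\partial z}\Big(\frac12\int_{-z}^zF(s,y,z^2)\,dy\Big).$$

**Step 3: the top degree.** Only the part of $F^\sharp$ of degree $N$ in $s,z$ contributes. Put
$$h=\frac{(s+z)^N+(s-z)^N}{N}.$$
For even $k$,
$$F^\sharp=-(1+z\partial_z)\log\big((1-s)^2-z^2\big).$$
Its part of degree $N$ is $h+z\partial_zh$. For odd $k$,
$$F^\sharp=-\tfrac12\sum_\pm(1\pm z)\log\big((1\pm z)^2-s^2\big).$$
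For even $N$, its part of degree $N$ is $h-z\partial_zh/(N-1)$.

Finally, $\int(s+tz)^N=N!\,p(t)$. Since $p$ is even, this gives
$$\int h=2(N-1)!\,p(1),\qquad\int z\partial_zh=2(N-1)!\,p'(1).$$
The two formulas follow. ∎

**Lemma 7.** We have $p(1)=\det B\ne0$. The number $\theta=-p'(1)/p(1)$ is $0$ for $N=1$, and $\theta\ge2k(k+2)$ for $N\ge2$.

*Proof.* The matrix $H_{ab}=1/(a+b+k)=\int_0^1t^{a+b+k-1}dt$ is a Gram matrix, so it is positive definite. Let $\Gamma=\operatorname{diag}((-1)^a)$ and $H_\pm=\frac12(H\pm\Gamma H\Gamma)$. Then $S=\Gamma H_+$ and $K=\Gamma H_-$.

The matrices $H_+$ and $H_+\pm H_-$ are positive definite. So the real symmetric matrix $W=H_+^{-1/2}H_-H_+^{-1/2}$ has spectrum in $(-1,1)$. Since $\Gamma W\Gamma=-W$, its nonzero eigenvalues come in pairs $\pm\sigma_i$. Hence
$$p(t)=\det S\,\prod_i(1-t^2\sigma_i^2),\qquad p(1)\neq0,\qquad\theta=\sum_i\frac{2\sigma_i^2}{1-\sigma_i^2}.$$

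For $N=1$ the sum is empty. For $N\ge2$, the vector $v=\sqrt k\,e_0+\sqrt{k+2}\,e_1$ gives
$$\max_i\sigma_i\ge\frac{v^tH_-v}{v^tH_+v}=\frac{\sqrt{k(k+2)}}{k+1}.$$
So one term of the sum is already at least $2k(k+2)$. ∎

Combining the last two results,
$$\ell(D_N)=\begin{cases}2(N-1)!\,(1-\theta)\det B\ \ne0,&k\text{ even},\\[2pt]2(N-2)!\,(N-1+\theta)\det B\ \ne0,&k\text{ odd and }N\text{ even}.\end{cases}\tag{8}$$

*A check, not used in the proofs.* For $k=1$ and $N=4$ one finds $\det B=1/6048000$ and $\theta=2940$. The generators used in [L1] are $-\frac12\omega_{ab}$. In that normalization the remainder of the lowest relation of $\mathcal V_{-1/2}$ is
$$\frac{\ell(D_4/16)}{\ell(-\frac12q_{0,15})}=\frac{4\cdot2943}{6048000}=\frac{109}{56000}.$$
This is exactly the value found by computer in the appendix of [L1].

### The lowest relation

**Proposition 8.** If $m\le1$ or $n=0$, then the element $\Delta$ in (5) satisfies $\ell(\Delta)\ne0$.

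*Proof.* There are six cases.

**(i) $k$ odd, $m=1$.** Here $\Delta=\mathrm{Pf}_{2n+2}^2=D_{2n+2}$, and (8) applies.

**(ii) $k$ even, $n=0$.** Here $\Delta=D_{m+1}$, and (8) applies.

**(iii) $k$ even, $m=1$.** Here $\Delta=D_2^r$ with $r=n+1$. Let $\mathrm i=\sqrt{-1}$, $e=\sqrt k\,e_0$ and $e'=\mathrm i\sqrt{k+2}\,e_1$. In the basis $e,e'$, the restriction of $B$ has the identity matrix as its symmetric part, and has determinant $(k+1)^{-2}$. Put
$$g_1=e\otimes e+e'\otimes e',\qquad g_2=\mathrm i(e\otimes e-e'\otimes e'),\qquad g_3=\mathrm i(e\otimes e'+e'\otimes e).$$
Then $g_1^2+g_2^2+g_3^2=-k(k+2)D_2$ in $M$. Averaging over $y$ in the unit sphere of $\mathbb R^3$ gives
$$(g_1^2+g_2^2+g_3^2)^r=(2r+1)\,\mathbb E_y\,(y_1g_1+y_2g_2+y_3g_3)^{2r}.$$
In the basis $e,e'$, the element $\sum y_jg_j$ has matrix
$$A=\begin{pmatrix}y_1+\mathrm iy_2&\mathrm iy_3\\\mathrm iy_3&y_1-\mathrm iy_2\end{pmatrix}.$$
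So $(k+1)AB$ has determinant $1$ and trace $2(k+1)y_1$. It follows that
$$\operatorname{tr}\big((AB)^{2r}\big)=2(k+1)^{-2r}\,\mathsf T_{2r}\big((k+1)y_1\big),$$
where $\mathsf T_{2r}$ is the Chebyshev polynomial.

The coordinate $y_1$ is uniformly distributed on $[-1,1]$. By (6), $\ell(\Delta)$ is therefore a nonzero multiple of $\int_0^{k+1}\mathsf T_{2r}(t)\,dt$. We have $\mathsf T_{2r}\ge-1$ on $[0,1]$ and $\mathsf T_{2r}\ge1$ on $[1,\infty)$. So the integral is at least $k-1>0$.

**(iv) $k$ odd, $m=0$.** Here $\Delta=\mathrm{Pf}_{2r}$ with $r=n+1$. Take $A=\eta\eta^t$ with $2r$ Grassmann variables, and let $K$ be as above with $N=2r$. Then $f_A=\frac12\sum\eta_a\eta_bq_{ab}$ and $\log\det(1+AB)=-\log(1+\eta^tK\eta)$. Comparing top coefficients gives
$$\ell(\mathrm{Pf}_{2r})=(-2)^r(r-1)!\,\mathrm{Pf}(K).$$
Moreover $\mathrm{Pf}(K)=\pm\det\big(1/(2i+2j+k+1)\big)_{0\le i,j<r}$, which is a nonzero Gram determinant.

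**(v) $k$ odd, $n=0$.** Here $\Delta=q_{01}^{m+1}$. For $f_A=q_{01}$, all four entries of the $2\times2$ matrix $AB$ are negative. So $\operatorname{tr}((AB)^{m+1})\ne0$.

**(vi) $k$ even, $m=0$.** Here $\Delta=q_{00}^{n+1}$, and the trace in (6) is $(2/k)^{n+1}$. ∎

### Proof of Theorem A

Suppose that $m\le1$ or $n=0$, and write $d_0=d_k(m,n)$. The ideal $I(m,n)$ is zero in weights below $d_0$. In weight $d_0+2j$ it contains $R^j\Delta$. By Propositions 3(c) and 8,
$$\ell(R^j\Delta)=d_0(d_0+2)\cdots(d_0+2j-2)\,\ell(\Delta)\ne0 .$$
By Proposition 4, the fields listed in part 1 form a basis of $V_+/C_1(V)$.

Suppose that $m\ge2$ and $n\ge1$. Every $M_\nu\subset I(m,n)$ has $\nu_3\ge\nu_{m+1}\ge2$. So $\ell(I(m,n))=0$ by Proposition 5. By Proposition 4, the infinitely many fields listed in part 2 form a basis of $V_+/C_1(V)$.

In both cases Lemma 2 completes the proof. ∎

## 6. Proof of Theorem B

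**Part 1.** Put $\kappa=m-2n$. By (2) and (3), the fields $Y(\omega_{ab},z)$ lift to operators on $M$ that depend on $(m,n)$ only through $\kappa$. The inclusions $I(m,n)\subset I(m-2j,n-j)$ therefore give surjective homomorphisms
$$V_k(m,n)\to V_k(m-2j,n-j),\qquad\omega_{ab}\mapsto\omega_{ab}.$$

Conversely, let $\mathcal J$ be a proper ideal of $V_k(m,n)$, and let $v\in\mathcal J$. Taking $b=0$ and all $a$ in (2) shows that
$$\sum_p\varphi(p)X_{p,w-p}\,v\in\mathcal J$$
for every integer $w$ and every polynomial $\varphi$. For fixed $w$, only finitely many $X_{p,w-p}v$ are nonzero. By interpolation, each of them lies in $\mathcal J$.

Hence $J=\pi^{-1}(\mathcal J)$ is an ideal of the ring $M$ that is stable under $\mathfrak{gl}_\infty$ and under all $L^\kappa_{ab}$. By (F1) and (F2), $J=\bigoplus_{\nu\in\Lambda}M_\nu$. Here $\Lambda$ is a nonempty, upward closed set of nonempty partitions.

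Consider the equivariant map
$$L^\kappa:M\to M\otimes Q,\qquad x\mapsto\sum_{a,b}L^\kappa_{ab}x\otimes q_{ab}.$$
By (3), $L^\kappa=2\epsilon\kappa\,\nabla+L^0$, where $\nabla(f^r)=rf^{r-1}\otimes f$.

Let $\mu$ be obtained from $\nu$ by removing a corner box $(i,j)$. By Pieri's rule, the space of equivariant maps $M_\nu\to M_\mu\otimes Q$ is one-dimensional. The component of $\nabla$ in this space is nonzero. Indeed, $\nabla$ is adjoint to multiplication for the standard Hermitian form on $\mathrm{Sym}(Q)$, and $M_\nu\subset M_\mu Q$ by (F2). So the component of $L^\kappa$ vanishes for exactly one value of $\kappa$.

Lemma 1 identifies this value. The kernel $I(i-1,j-1)$ contains $M_\nu$ but not $M_\mu$, and it is stable under the operators $L_{ab}^{\kappa'}$ with $\kappa'=(i-1)-2(j-1)$. So the value is $(i-1)-2(j-1)$.

Now let $\nu$ be minimal in $\Lambda$. Since $L^\kappa J\subset J\otimes Q$, every corner $(i,j)$ of $\nu$ satisfies
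$$(i-1)-2(j-1)=\kappa.$$
Distinct corners of a partition have distinct values of $i-2j$. So $\nu$ is a rectangle. The rectangles satisfying this equation form a chain, so $\Lambda$ has only one minimal element. Therefore $J=I(m',n')$ with $m'-2n'=\kappa$, and $n'\le n$ because $J\supset I(m,n)$.

This classifies the ideals. In particular, $V_k(m,n)$ is simple exactly when $m\le1$ or $n=0$. Theorem A gives the last assertion of part 1.

**Part 2.** List the nonnegative solutions of $m-2n=2c$ as $(m_j,n_j)=(m_0+2j,n_0+j)$ for $j\ge0$. The free field realizations of [KWY], recalled in [L1, §§6, 10, 12], make $\mathcal S(n)$ and $\mathcal F(m)$ into $\hat{\mathcal D}^+$-modules of central charges $-n$ and $m/2$. Their tensor products give surjective homomorphisms
$$\mathcal M_c^+\to V_1(m_j,n_j),\qquad W^{2a+1}\mapsto-\tfrac12\omega_{0,2a+1}.$$
By part 1, the kernels form a chain $\mathcal K_0\supset\mathcal K_1\supset\cdots$.

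For $k=1$, both $M$ and $\mathcal M_c^+$ have the graded dimension of a polynomial ring with $\lfloor d/2\rfloor$ generators in each weight $d$. Hence $\mathcal K_j$ is zero in weights below $d_1(m_j,n_j)$, and this bound tends to infinity with $j$.

Let $\mathcal J$ be a nonzero proper ideal of $\mathcal M_c^+$. It is graded, because $\mathcal M_c^+$ has a conformal vector, and so it lies in positive weights. By part 1, $\mathcal J+\mathcal K_j=\mathcal K_{i(j)}$ for some $i(j)\le j$. Since $\mathcal J\ne0$ and $\bigcap_i\mathcal K_i=0$, the sequence $i(j)$ is bounded. Some value $i$ thus occurs for infinitely many $j$. Then $\mathcal J$ and $\mathcal K_i$ agree in every weight, so $\mathcal J=\mathcal K_i$.

In particular $\mathcal V_c=V_1(m_0,n_0)$. The pair $(m_j,n_j)$ satisfies "$m_j\le1$ or $n_j=0$" exactly when $j=0$. Theorem A completes the proof. ∎

The Corollary follows, since $d_1(1,n)-2=4n^2+8n+2$ and $d_2(m,0)-2=m^2+3m$.
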